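\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{mainth}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\numberwithin{equation}{section}

\newcommand{\runin}[1]{\smallskip\noindent{\bfseries\boldmath #1 }\nopagebreak[4]}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[A determinant and a characterization of polynomials]
{A determinant and a characterization of polynomials in complex dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the characterization of polynomials by their
balanced measure, due to Lopes and, in general, to Okuyama and Stawiska.
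One determinant replaces the study of lemniscates and Fatou components.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the problem of deciding, from its balanced measure,
whether a rational function $f$ of degree $d>1$ is a polynomial.
We write $F(f)$ for the Fatou set of $f$, the largest open subset of
$\bP^1=\bC\cup\{\infty\}$ on which the iterates $f^n$ form a normal family,
and $J(f)=\bP^1\setminus F(f)$ for the Julia set. The latter is an infinite
compact set, and $f(J(f))=J(f)$ (see \cite[\S 4]{Milnor}).
Our purpose is to give a simpler proof of the following theorem of
Okuyama and Stawiska \cite[Theorem 1]{OS11}.

\begin{mainth}\label{th:main}
Let $f:\bP^1\to\bP^1$ be rational of degree $d>1$, with $\infty\in F(f)$.
Assume that the component $D_\infty$ of $F(f)$ containing $\infty$
satisfies $f(D_\infty)=D_\infty$. Then these two conditions are equivalent$:$
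\begin{enumerate}
 \item\label{item:poly} $f$ is a polynomial.
 \item\label{item:equal} $\mu_f=\nu$, where $\mu_f$ is the balanced measure
 of $f$ and $\nu$ is the harmonic measure of $D_\infty$ with pole $\infty$.
\end{enumerate}
\end{mainth}

Here $\mu_f$ is the measure of maximal entropy of Lyubich \cite{Lyubich83}
and Freire, Lopes and Ma\~n\'e \cite{FLM83}.
The implication (\ref{item:poly})$\Rightarrow$(\ref{item:equal}) goes back to
Brolin \cite{Brolin}. When $f(\infty)=\infty$, the converse is a theorem of
Lopes \cite{Lopes86}, preceded by partial work of Oba and Pitcher
\cite{ObaPitcher}. That case was proved again by Lalley \cite{Lalley92} using
Brownian motion, and by Ma\~n\'e and da Rocha \cite{ManeDaRocha92} using an
entropy formula for invariant harmonic measures.

Both proofs of the general case that we know start, as Lopes's does, from
the fact that under (\ref{item:equal}) the denominator of $f$ has constant
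modulus on $J(f)$. Thus $J(f)$ lies in a lemniscate unless $f$ is a
polynomial, and the difficulty is to exclude this.
The original proof \cite{OS11} first shows that $F(f)=D_\infty$. It then uses
analytic continuation along the lemniscate, and the growth of the potential
along orbits, to place a whole component of the lemniscate in $J(f)$.
The second proof, also by Okuyama and Stawiska \cite{OS19}, replaces the
continuation by Orevkov's theorem on the irreducibility of lemniscates
\cite{Orevkov18} and B\'ezout's theorem, which show that all the iterates of
$f$ give the same lemniscate. It still needs the analysis of Fatou components
and the growth argument.

We keep this starting point, and we take from \cite{OS19} the idea of
comparing the denominators of different iterates. However, we compare their
zeros rather than their lemniscates. A determinant (Lemma \ref{th:zeros})
shows that every finite pole of $f^2$ is a pole of $f$, and a non-polynomial
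$f$ with this property can be written down at once. So we need no
irreducibility or intersection theorem, no description of the lemniscate,
no reduction to $F(f)=D_\infty$ and no growth argument.
The extension of Theorem \ref{th:main} obtained in \cite{OS19} follows as well
(Remark \ref{rem:general}).

Section \ref{sec:facts} lists the standard facts on $\mu_f$ and $\nu$ that we
use. Everything else is proved in Section \ref{sec:proof}.

\begin{notation}
We write $\|\cdot\|$ for the Euclidean norm on $\bC^2$ and $\Id$ for the
identity matrix. If $M(t)$ is a matrix with entries in $\bC[t]$, then
$\overline{M}(t)$ is obtained by conjugating the coefficients of each entry.
The Riesz measure of a subharmonic function $u$ is $\Delta u/(2\pi)$.
\end{notation}

\section{Background on the two measures}\label{sec:facts}

\runin{The measure $\mu_f$.}
References for this paragraph are \cite[\S 4]{HP94} and \cite[\S 1]{Ueda94}.
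Choose a lift $F=(F_0,F_1)$ of $f$, that is, a pair of homogeneous polynomials
of degree $d$ on $\bC^2$ whose only common zero is the origin and for which
$f(z)=F_1(1,z)/F_0(1,z)$. The functions $d^{-n}\log\|F^n\|$ converge on
$\bC^2\setminus\{0\}$ to a continuous, real-valued, plurisubharmonic function
$G$, which satisfies
\begin{gather}\label{eq:G}
 G(F(Z))=d\cdot G(Z),\qquad G(cZ)=G(Z)+\log|c|\quad(c\in\bC^*).
\end{gather}
Put $g(z):=G(1,z)$. The balanced measure $\mu_f$ is the Riesz measure of $g$.
It is a probability measure, and $\supp\mu_f=J(f)$.

\runin{The measure $\nu$.}
The potential and the energy of a probability measure $\mu$ with compact
support in $\bC$ are
\begin{gather*}
 p_\mu(z):=\int\log|z-w|\,\rd\mu(w),\qquad I_\mu:=\int p_\mu\,\rd\mu.
\end{gather*}
The function $p_\mu$ is subharmonic with Riesz measure $\mu$, and
$p_\mu(z)-\log|z|\to0$ as $z\to\infty$.

Let $D\subset\bP^1$ be a domain containing $\infty$. Assume that
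$K:=\bP^1\setminus D$ is non-polar, that is, it carries a probability measure
of finite energy. Then the harmonic measure $\nu$ of $D$ with pole $\infty$
is supported on $\partial D$, and it is the unique probability measure on $K$
of maximal energy \cite[Theorems 3.7.6 and 4.3.14]{Ransford}.
By Frostman's theorem \cite[Theorem 3.3.4]{Ransford},
\begin{gather}\label{eq:frostman}
 p_\nu\ge I_\nu\quad\text{on }\bC.
\end{gather}

\section{A short proof of Theorem \ref{th:main}}\label{sec:proof}

The first lemma involves no dynamics. It is a weak form of the known
description of polynomial lemniscates with infinite intersection; see
Pakovich and Shparlinski \cite{PS20} and Orevkov and Pakovich
\cite[\S 2.4]{OP25}. We prove it directly. As in \cite{PS20}, we conjugate an
algebraic relation between the two functions. The relation comes from the
usual determinant trick for integral dependence.

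\begin{lemma}\label{th:zeros}
Let $A,B\in\bC[z]$, with $A$ non-constant. If $|A|$ and $|B|$ are positive
constants on an infinite set $E\subset\bC$, then every zero of $B$ is a zero
of $A$.
\end{lemma}

\begin{proof}
After scaling, $|A|=|B|=1$ on $E$. Put $m:=\deg A$. By repeated division by
$A$, every polynomial can be written as $\sum_{j=0}^{m-1}c_j(A(z))z^j$ with
$c_j\in\bC[t]$. Doing this for $B,zB,\dots,z^{m-1}B$, we get an $m\times m$
matrix $M(t)$ over $\bC[t]$ such that
\begin{gather*}
 B(z)v(z)=M(A(z))v(z),\qquad v(z):=(1,z,\dots,z^{m-1})^{T}\neq0.
\end{gather*}
Hence $\det\bigl(B(z)\Id-M(A(z))\bigr)=0$ for all $z\in\bC$. On $E$, the
complex conjugates of $A(z)$ and $B(z)$ are $1/A(z)$ and $1/B(z)$.
Conjugating the last equation and multiplying by $B(z)^m$, we obtain
\begin{gather*}
 \det\bigl(\Id-B(z)\overline{M}(1/A(z))\bigr)=0\qquad(z\in E).
\end{gather*}
The left-hand side is a rational function of $z$ and $E$ is infinite, so this
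equation holds wherever $A(z)\neq0$. At a point with $B(z)=0\neq A(z)$ it
would read $1=0$.
\end{proof}

From now on $f$ is a rational function of degree $d>1$ with $\infty\in F(f)$,
so that $J(f)$ is a compact subset of $\bC$. The next lemma and formula
\eqref{eq:pullback} are the familiar part of the argument
(compare \cite[\S 3]{OS11} and \cite[\S 2]{OS19}).

\begin{lemma}\label{th:constant}
The harmonic measure $\nu$ of $D_\infty$ with pole $\infty$ exists, and
$\mu_f=\nu$ if and only if $g$ is constant on $J(f)$.
\end{lemma}

\begin{proof}
The subharmonic functions $g$ and $p_{\mu_f}$ have the same Riesz measure, so
they differ by a harmonic function on $\bC$. Since
$g(z)-\log|z|=G(1/z,1)$ is bounded near $\infty$, this difference is bounded,
and hence constant. In particular $p_{\mu_f}$ is continuous and $I_{\mu_f}$ is
finite. So $\bP^1\setminus D_\infty$, which contains $J(f)$, is non-polar, and
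$\nu$ exists.

If $\mu_f=\nu$, then $p_{\mu_f}-I_{\mu_f}$ is continuous, is non-negative by
\eqref{eq:frostman}, and has $\mu_f$-integral zero. It therefore vanishes on
$\supp\mu_f=J(f)$, and $g$ is constant there.

Conversely, let $g$, and so $p_{\mu_f}$, be constant on $J(f)$. As
$\supp\nu\subset\partial D_\infty\subset J(f)$, Fubini's theorem and
\eqref{eq:frostman} give
\begin{gather*}
 I_{\mu_f}=\int p_{\mu_f}\,\rd\nu=\int p_\nu\,\rd\mu_f\ge I_\nu.
\end{gather*}
Thus $\mu_f$ has maximal energy, and $\mu_f=\nu$.
\end{proof}

Let $Q_n(z)$ be the first coordinate of $F^n(1,z)$. This polynomial is the
denominator of $f^n$: its zeros are exactly the finite poles of $f^n$, and
away from them $F^n(1,z)=Q_n(z)\cdot(1,f^n(z))$. No such pole lies in $J(f)$,
because $f^n(J(f))=J(f)\subset\bC$. Hence \eqref{eq:G} gives
\begin{gather}\label{eq:pullback}
 \log|Q_n|=d^n\cdot g-g\circ f^n\quad\text{on }J(f).
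\end{gather}

\runin{(\ref{item:equal})$\Rightarrow$(\ref{item:poly}).}
Assume that $\mu_f=\nu$ and that $f$ is not a polynomial.

\begin{claim}
$f(z)=a+c(z-a)^{-d}$ for some $a\in\bC$ and $c\in\bC^*$.
\end{claim}

\begin{proof}
By Lemma \ref{th:constant} and \eqref{eq:pullback}, $|Q_1|$ and $|Q_2|$ are
positive constants on the infinite set $J(f)$. As $Q_1$ is non-constant,
Lemma \ref{th:zeros} shows that every finite pole of $f^2$ is a pole of $f$.

Let $a$ be any finite pole of $f$. A point $b\in\bC$ with $f(b)=a$ would be a
pole of $f^2$ but not of $f$. Since $f$ is surjective, it follows that
$f^{-1}(a)=\{\infty\}$. In particular $a=f(\infty)$, so $a$ is the only finite
pole, and $\infty$ is not a pole. Thus the rational function $f-a$ of degree
$d$ has its only zero at $\infty$ and its only pole at $a$, which proves the
claim.
\end{proof}

With $r:=|c|^{1/(d+1)}$, the Claim gives $|f(z)-a|/r=(|z-a|/r)^{-d}$. So
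$f^{2n}$ tends to $a$ inside the circle $|z-a|=r$ and to $\infty$ outside it.
This circle therefore lies in $J(f)$, and it separates $\infty$ from
$f(\infty)=a$. That contradicts $f(D_\infty)=D_\infty$.

\runin{(\ref{item:poly})$\Rightarrow$(\ref{item:equal}).}
Assume, more generally, that $f^n$ is a polynomial for some $n\ge1$. Then
$Q_n$ is a non-zero constant. By \eqref{eq:pullback}, the continuous function
$u:=g-(\log|Q_n|)/(d^n-1)$ satisfies $u\circ f^n=d^n\cdot u$ on $J(f)$. Hence
$d^n\max_{J(f)}|u|\le\max_{J(f)}|u|$, so $u=0$ on $J(f)$.
Lemma \ref{th:constant} now gives $\mu_f=\nu$, and Theorem \ref{th:main} is
proved. \qed

\begin{remark}\label{rem:general}
The hypothesis $f(D_\infty)=D_\infty$ was used only to exclude the maps in the
Claim. For these maps $f^2(z)=a+c^{1-d}(z-a)^{d^2}$. So we have also proved
\cite[Theorem 1]{OS19}: assuming only that $\infty\in F(f)$, the equality
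$\mu_f=\nu$ holds if and only if $f^2$ is a polynomial.
\end{remark}

\end{document}
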